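\documentclass[11pt,envcountsect,envcountsame]{llncs}
\usepackage{amsmath,amssymb,fullpage}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\kLH}{MAX $k$-LH${}_d$}

\title{Approximation Algorithm for MAX $k$-Local Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\begin{document}
\maketitle

\begin{abstract}
We give a classical randomized polynomial-time approximation algorithm for \kLH, the quantum analogue of MAX $k$-CSP${}_d$. The input is a sum of positive semidefinite operators, each acting on $k$ qudits of dimension $d$. The task is to find a state of maximum energy.

The algorithm achieves a factor of $\Omega(kd/d^k)$ on every instance, provided that $k\ge(\ln d)^{250}$ or $k\geq d$. For qubits, the factor is $\Omega(k/2^k)$. When $k>d$, improving it by more than a constant is NP-hard. The guarantee previously known for arbitrary instances with large $k$ was the trivial $1/d^k$. Gharibian and Kempe asked whether $d/d^k$ can be achieved in polynomial time. Our result answers their question for every $d$ and all sufficiently large $k$.
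\end{abstract}

\section{Introduction}
We study \kLH, the maximization version of the local Hamiltonian problem. An instance consists of $n$ qudits of dimension $d$ and positive semidefinite operators $H_C$, each acting on $k$ of the qudits. We want a classical description of a state $\rho$ whose energy $\sum_C\Tr(H_C\rho)$ is as large as possible.

When all the operators are diagonal projectors, this is MAX $k$-CSP${}_d$, whose approximability is well understood. Chan~\cite{Chan} proved that for $k>d$ it is NP-hard to achieve a factor better than $O(kd/d^k)$. Charikar, Makarychev and Makarychev~\cite{CMM} matched this bound for $d=2$. Makarychev and Makarychev~\cite{MM} obtained the factor $\Omega(kd/d^k)$ for all $k\ge\Omega(\log d)$. The asymptotically sharp constant for $d=2$ was found recently by Bakshi~\cite{Bakshi} and by Y.~Makarychev~\cite{M26}.

The quantum problem was introduced by Gharibian and Kempe~\cite{GK}. They noted that the maximally mixed state gives a $1/d^k$ approximation. They proved that some product state gives a $d/d^k$ approximation, and showed how to find an almost equally good state when the instance is dense. They asked whether this factor can be achieved in polynomial time in general, and contrasted it with the classical factor $\Theta(k/2^k)$. For $k=d=2$, the trivial factor $1/4$ was improved to $0.328$ by Hallgren, Lee and Parekh~\cite{HLP}, and then to $0.387$ and $1/2$ by Parekh and Thompson~\cite{PT1,PT2}. For large $k$, we know of no published algorithm that beats $1/d^k$ by more than a constant on arbitrary instances.

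We show that the quantum problem can be approximated as well as the classical one, up to a constant. Our algorithm has approximation factor $\Omega(kd/d^k)$ (Theorem~\ref{thm:main}). Together with Chan's theorem, this shows that the approximation threshold of \kLH\ is $\Theta(kd/d^k)$ for all $k>d$. The output is a tensor product of states on at most $k$ qudits each.

\medskip\noindent\textbf{Related work.} Better guarantees are known under assumptions on the interaction hypergraph, such as density, planarity or low threshold rank~\cite{BH,AJT}, or bounded degree~\cite{HM}. Jorquera et al.~\cite{JKKSW} gave a $1/d$ approximation for $k=2$ when every term projects onto a maximally entangled state.

\medskip\noindent\textbf{Overview.} We start from the idea of~\cite{MM}. They round a semidefinite program (SDP) with one Gaussian vector. To analyze a clause, they split the Gaussian into its component along a vector $z_C$, which is shared by the whole clause, and an independent remainder. They condition on the shared component being large and use only the variances of the remainder. Clauses that this scheme does not serve are left to a random assignment or to a second scheme with an exponential gain.

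We use the same splitting. A quantum term has no preferred basis, so we choose a random product state and perturb it by a Gaussian vector. The shared component is now the first-order change in the amplitude of the term. (Passing to a low-degree problem around a random point goes back to Hast~\cite{Hast}.) This scheme competes with every tensor product of pure states on small sets, which we call atoms, although it does not know the atoms. Terms that need entanglement across many qudits are handled by a second scheme. It packs entangled blocks, in the spirit of the matching algorithms of~\cite{LP,JKKSW}.

The main difficulty is to show that these two schemes suffice. We convert an arbitrary state into a \emph{tiling} by measuring the terms weakly. When a term is found to be satisfied, its remaining qudits become a cell and are removed from all other terms, much as in Kleinberg--Tardos rounding~\cite{KT}. The measurements disturb the other terms, but on average the removal makes up for it. The reason is the following monogamy inequality for positive operators $X$ on $K\cup F$ and $X'$ on $K\cup F'$:
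\[
XX'+X'X\preceq(\Tr_KX)\otimes X'+X\otimes(\Tr_KX').
\]
We use it through the sum-of-squares identity behind it; see (\ref{eq:swap}). Related identities for maximally entangled projectors appear in~\cite{JKKSW}. We also need the terms to agree with the states placed on the cells. We enforce this by occasional tests, and pay for failed tests with two entropy potentials. The second potential adapts the conditioning arguments of~\cite{RT,BH}.

\begin{remark}
The constants in our proof are absolute but far from optimal, so we improve on the trivial algorithm only when $k$ is large. We make no claim for fixed $k$ and growing $d$.
\end{remark}

\section{Preliminaries}\label{sec:prelim}
For a set of qudits $S$, let $\calH_S=(\mathbb C^d)^{\otimes S}$. Operators are extended by the identity when necessary. A state is a positive semidefinite operator of trace one, and $X_K$ is the marginal of a state $X$ on $K$. The marginals of a vector $a$ are those of $aa^*$. Inner products are linear in the second argument.

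\begin{definition}[Local Hamiltonian problem]
An instance of \kLH\ consists of
\begin{itemize}
\item a set of $n$ qudits of dimension $d\ge2$,
\item a list of sets $S_C$ of $k$ qudits each,
\item for every $C$, a nonzero operator $H_C\succeq0$ on $\calH_{S_C}$, given as a $d^k\times d^k$ matrix.
\end{itemize}
The value of a state $\rho$ is $\sum_C\Tr(H_C\rho_{S_C})$. The maximum value is denoted by $OPT$.
\end{definition}
Terms on fewer than $k$ qudits are padded with identities. Let $W=\sum_C\Tr H_C$. The maximally mixed state has value $W/d^k$, and $OPT\le W$. As usual, we ignore the arbitrarily small errors in solving SDPs, computing eigenvectors and sampling.

Except in Section~\ref{sec:main}, we assume that $k\ge(\ln d)^{250}$ and that $k$ exceeds a large absolute constant. Put
\[
\theta=(kd)^{-10},\qquad b=\ln(1/\theta).
\]
Then $b$ is large and $\ln k\le b\le k^{1/200}$. A set $K$ of qudits is \emph{small} if $d^{|K|}\le1/\theta$, and \emph{large} otherwise. A small set has at most $2b$ elements.

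\begin{definition}[Tiling]
A tiling $\calT$ of a set of qudits $V$ consists of
\begin{itemize}
\item a partition of $V$ into cells, each of which is a singleton or a subset of some $S_C$,
\item a state $\beta_B$ on every cell $B$,
\item a partition of every cell into atoms, and a rank-one projector $\alpha_A$ on every atom $A$.
\end{itemize}
For a subset $K$ of a cell $B$, let $\beta_K$ be the marginal of $\beta_B$. Let $\alpha_K=\bigotimes_{A\subseteq K}\alpha_A$ if $K$ is a union of atoms, and $\alpha_K=0$ otherwise. The \emph{pieces} of a set $S$ are its nonempty intersections with the cells.
\end{definition}
Given a tiling of all the qudits, let $\Pi_C$ be the spectral projector of $\sum_{A\subseteq S_C}|A|\,\alpha_A$ for the eigenvalues that are at least $0.99k$. Define
\[
\val_1(\calT)=\sum_C\Tr(H_C\Pi_C),\qquad
\val_2(\calT)=\sum_C\ \sum_{K\text{ a large piece of }S_C}\Tr(H_C\beta_K),
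\]
where the traces are over $\calH_{S_C}$.

Our SDP depends on a unit vector $\varphi_i\in\mathbb C^d$ for every qudit $i$. Write $\varphi_S=\bigotimes_{i\in S}\varphi_i$. For $v=(v_i)\in\bigoplus_i\varphi_i^\perp$, let
\[
\Lambda_Cv=\sum_{i\in S_C}\varphi_{S_C\setminus i}\otimes v_i .
\]
The variable of the SDP is a matrix $\Sigma$ on $\bigoplus_i\varphi_i^\perp$, with diagonal blocks $\Sigma_{ii}$.
\begin{align*}
\text{maximize: }&\sum_C\Tr(H_C\Lambda_C\Sigma\Lambda_C^*)\\
\text{subject to }&\Sigma\succeq0,\qquad \Tr\Sigma_{ii}\le1\quad\text{for every qudit }i.
\end{align*}
We denote its value by $SDP(\varphi)$.

We write $\Ent$ for the von Neumann entropy (with natural logarithms) and $I(\cdot:\cdot)$ for mutual information. For positive semidefinite $Y$ and $Y'$, let $D(Y\|Y')=\Tr Y(\ln Y-\ln Y')$. We use the following standard facts (see~\cite{Watrous}). The function $D$ is homogeneous and jointly convex, and it does not increase under partial traces. It satisfies Klein's inequality $D(Y\|Y')\ge\Tr(Y-Y')$. If $\Tr Y=\Tr Y'$, it satisfies Pinsker's inequality $D(Y\|Y')\ge\|Y-Y'\|_1^2/(2\Tr Y)$. We also use that the logarithm is operator monotone.

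The next two lemmas are proved in the Appendix.

\begin{lemma}\label{lem:atoms}
For every state $\beta$ on a set $B$, one can choose atoms and projectors $\alpha_A$ on $B$ with the following property. If $K\subseteq B$ is small and nonempty, and a unit vector $u$ satisfies $\ip{u}{\beta_Ku}\ge1-2b^{-8}$, then $\ip{u}{\alpha_Ku}\ge1-O(b^{-4})$.
\end{lemma}

\begin{lemma}\label{lem:measure}
Consider a state on two systems $K$ and $E$. Let $\lambda$ be the largest eigenvalue of its marginal on $K$, and let $u$ be a corresponding unit eigenvector. There is a measurement $\{mm^*\}$ on $K$, with $\sum_m mm^*=I$ and at most $2(\dim K)^2$ outcomes, whose outcome $M$ satisfies
\[
\Ent(K|E)\ge(1-\lambda)/64-2I(M:E).
\]
One of the operators $mm^*$ equals $t\,uu^*$ with $t\ge1/2$.
\end{lemma}

Finally, we need the Alicki--Fannes--Winter continuity bound.
\begin{theorem}[see~\cite{Winter}]\label{thm:afw}
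If two states on systems $K$ and $E$ differ by at most $\delta\le1/2$ in trace norm, then their conditional entropies $\Ent(K|E)$ differ by $O(\delta\ln(\dim K/\delta))$.
\end{theorem}

\section{Competing with Tilings}
We present two algorithms, one for $\val_1$ and one for $\val_2$. Neither of them is given the tiling.

\begin{lemma}\label{lem:gauss}
There is a randomized polynomial-time algorithm that outputs a product state whose expected value is at least
$\frac{kd}{50e\,d^k}\val_1(\calT)$ for every tiling $\calT$.
\end{lemma}
\begin{proof}
The algorithm is as follows.

\medskip\hrule\smallskip
\noindent\textbf{Gaussian Rounding around a Random Product State}

\noindent\textbf{Input:} an instance of \kLH.

\noindent\textbf{Output:} a product state $\bigotimes_i x_i$.
\begin{itemize}
\item Choose independent uniformly random unit vectors $\varphi_i\in\mathbb C^d$.
\item Find an optimal solution $\Sigma$ of the SDP.
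\item Sample a circularly symmetric complex Gaussian vector $g=(g_i)$ with covariance $\Sigma$.
\item Let $t=1/\sqrt{2k}$. Return $x_i=(\varphi_i+tg_i)/\sqrt{1+t^2\|g_i\|^2}$.
\end{itemize}
\hrule\medskip

The lemma follows from the two claims below. We write each $H_C$ as a sum of operators $\psi\psi^*$ and consider one summand at a time. Let $S=S_C$.

\begin{claim}
For every $\varphi$, the expected value of the output is at least $SDP(\varphi)/(2ek)$.
\end{claim}
\begin{proof}
Let $\gamma=\ip{\psi}{\Lambda_Cg}$ and $\sigma^2=\E|\gamma|^2$. Then $\sigma^2$ is the contribution of $\psi$ to the SDP, and we may assume that $\sigma>0$. Multiplying $g$ by a complex number $\zeta$ of modulus one changes neither its distribution nor the norms $\|g_i\|$. The coefficient of $\zeta$ in the polynomial $\ip{\psi}{\bigotimes_{i\in S}(\varphi_i+\zeta tg_i)}$ is $t\gamma$. By Parseval's identity,
\[
\E|\ip{\psi}{x_S}|^2\ge t^2\,\E\Bigl[|\gamma|^2\exp\Bigl(-t^2\sum_{i\in S}\|g_i\|^2\Bigr)\Bigr].
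\]
Write $g=(\gamma/\sigma)z+g^\perp$, where $z$ is a fixed vector and $g^\perp$ is a centered Gaussian vector independent of $\gamma$. The SDP constraints give $\|z_i\|^2+\E\|g_i^\perp\|^2\le1$. Reweight the distribution by the density $|\gamma|^2/\sigma^2$. This does not affect $g^\perp$, and it raises the mean of $|\gamma/\sigma|^2$ to $2$. So the new mean of $\|g_i\|^2$ is $2\|z_i\|^2+\E\|g_i^\perp\|^2\le2$. By Jensen's inequality, the right-hand side above is at least $t^2\sigma^2e^{-2kt^2}=\sigma^2/(2ek)$.
\qed
\end{proof}

\begin{claim}
For every tiling $\calT$, we have $\E\,SDP(\varphi)\ge\frac{k^2d}{25\,d^k}\val_1(\calT)$.
\end{claim}
\begin{proof}
We construct a feasible solution $\Sigma=vv^*$. Consider a qudit $i$ in an atom $A$, and write $\alpha_A=\xi\xi^*$. Define
\[
u_i=(\varphi_{A\setminus i}^*\otimes I)\xi\in\mathbb C^d,\qquad
c=\ip{\varphi_A}{\xi}=\ip{\varphi_i}{u_i},\qquad
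v_i=\frac{\bar c}{|c|}\cdot\frac{u_i-c\varphi_i}{\|u_i\|}.
\]
The vector $v_i$ is defined almost surely. It depends only on the vectors $\varphi_j$ with $j\in A$, is orthogonal to $\varphi_i$, and has length at most $1$.

For $i\in S$, define the operator $N_i=d^k\,\E[(\varphi_{S\setminus i}\otimes v_i)\varphi_S^*]$ on $\calH_S$. Since $\E\,\varphi_j\varphi_j^*=I/d$, it acts as the identity outside $A\cap S$. By the Cauchy--Schwarz inequality,
\[
\|N_i\|\le d^k\,d^{-(k-1)/2}\,d^{-k/2}=\sqrt d .
\]

Suppose that $A\subseteq S$, and let $s=|c|/\|u_i\|$. Then $cv_i=s(u_i-c\varphi_i)$. By symmetry, the average of this vector over $\varphi_i$ is a multiple of $u_i$. The multiple is $\E[s(1-s^2)]$, where $s^2$ has the $\mathrm{Beta}(1,d-1)$ distribution. Also, $\E[\varphi_{A\setminus i}\otimes u_i]=d^{1-|A|}\xi$. Hence $N_i\alpha_A=\kappa\alpha_A$, where
\[
\kappa=d\,\E[s(1-s^2)]=(d-1)\frac{\Gamma(3/2)\Gamma(d+1)}{\Gamma(d+3/2)}\ge\frac{\sqrt\pi\,(d-1)}{2\sqrt{d+1}}\ge\frac{\sqrt d}{3}.
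\]

Let $N=\sum_{i\in S}N_i$ and $y=\Pi_C\psi$. The range of $\Pi_C$ is spanned by the ranges of the projectors $\prod_{A\in\mathcal A}\alpha_A$, where $\mathcal A$ runs over collections of atoms inside $S$ of total size at least $0.99k$. Every $N_i$ preserves each of these ranges. Therefore $\ip{\psi}{Ny}=\ip{y}{Ny}$.

Let $p_i=\alpha_A$ if the atom $A$ of $i$ lies inside $S$, and $p_i=0$ otherwise. Then $\sum_{i\in S}\|(I-p_i)y\|^2\le0.01k\|y\|^2$, and so
\[
\re\ip{y}{Ny}\ge\sum_{i\in S}\Bigl(\kappa\|p_iy\|^2-\sqrt d\,\|y\|\,\|(I-p_i)y\|\Bigr)\ge(0.33-0.1)\,k\sqrt d\,\|y\|^2 .
\]
On the other hand, the Cauchy--Schwarz inequality gives $|\ip{\psi}{Ny}|^2\le d^k\|y\|^2\,\E|\ip{\psi}{\Lambda_Cv}|^2$. We get $\E|\ip{\psi}{\Lambda_Cv}|^2\ge k^2d\,\|\Pi_C\psi\|^2/(25d^k)$. Summing over $\psi$ and $C$ proves the claim, and with it the lemma.
\qed
\end{proof}
\end{proof}

\begin{lemma}\label{lem:blocks}
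There is a randomized polynomial-time algorithm that outputs a tensor product of states on at most $k$ qudits each, whose expected value is at least $\val_2(\calT)/(ek^2\theta d^k)$ for every tiling $\calT$.
\end{lemma}
\begin{proof}
For every nonempty subset $B$ of a set $S_C$, consider the operator
\[
G_B=\sum_{C':\ S_{C'}\cap B\text{ is large}}\Tr_{S_{C'}\setminus B}H_{C'}
\]
on $\calH_B$. There are at most $2^k$ such subsets per term. Scan them in order of decreasing $\|G_B\|$, and select each set that is disjoint from those already selected. Keep each selected set independently with probability $1/k$. Put a top eigenvector of $G_B$ on every kept set $B$, and the maximally mixed state on all other qudits.

Every cell $B$ of $\calT$ that lies in some $S_C$ meets a selected set $B'$ with $\|G_{B'}\|\ge\|G_B\|$. A selected set meets at most $k$ cells. So the sum of $\|G_B\|$ over the selected sets is at least $\frac1k\sum_{B\in\calT}\Tr(G_B\beta_B)=\val_2(\calT)/k$.

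Let $B$ be a selected set for which $K=S_C\cap B$ is large. With probability at least $\frac1k(1-\frac1k)^{k-1}\ge\frac1{ek}$, it is the only kept set that meets $S_C$. In this event, the energy of $H_C$ equals $d^{|K|-k}\ge1/(\theta d^k)$ times the contribution of $C$ to $\|G_B\|$. For fixed $C$, these events are disjoint. It remains to sum over $B$ and $C$.
\qed
\end{proof}

\section{Reducing Arbitrary States to Tilings}
We now show that some tiling accounts for a constant fraction of the optimum.

\begin{lemma}\label{lem:tiling}
Every instance has a tiling $\calT$ such that
\[
OPT\le O\Bigl(\val_1(\calT)+(kd)^5\val_2(\calT)+\frac{W}{kd}\Bigr).
\]
\end{lemma}
The proof occupies the rest of this section. We use the parameters
\[
\varepsilon=b^3/k,\qquad\varepsilon'=b^{-14},\qquad\eta_1=b^{12}/k,\qquad\eta_2=k^{-0.6},\qquad\vartheta=\sqrt\theta .
\]

\noindent\textbf{The potential.} Let $V$ be the set of qudits that are not yet in cells. A \emph{term} is a triple $C=(w,S,X)$. Here $w>0$ is a weight, $S\subseteq V$ is a subset of one of the original supports, and $X$ is a state on $S$. We allow $S=\varnothing$, in which case $X=1$.

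Let $\Psi\in\calH_V\otimes Z$ be a vector, where $Z$ is any finite-dimensional space. Let $\Omega$ and $\omega$ be the marginals on $Z$ of $\Psi$ and of $X^{1/2}\Psi$. Define
\begin{gather*}
h(X,\Psi)=\ip{\Psi}{X\Psi},\qquad
\Theta_1(X,\Psi)=-\ip{\Psi}{X\ln(X+\theta I)\Psi},\qquad
\Theta_2(X,\Psi)=D(\omega+\theta\Omega\,\|\,\Omega),\\
U(X,\Psi)=h+\eta_1\Theta_1+\eta_2\Theta_2-\vartheta|S|\,\|\Psi\|^2 .
\end{gather*}
For a finite family $\calC$ of terms, let $\Phi(\calC,\Psi)=\sum_{C\in\calC}w\,U(X,\Psi)$. All these quantities are homogeneous of degree two in $\Psi$.

Since $0\preceq\omega\preceq\Omega$, we have $-bI\preceq\ln(\omega+\theta\Omega)-\ln\Omega\preceq\theta I$ on the support of $\Omega$. Therefore
\begin{equation}\label{eq:bounds}
|\Theta_1|\le bh,\qquad|\Theta_2|\le b(h+\theta\|\Psi\|^2),\qquad h/2-2k\vartheta\|\Psi\|^2\le U\le2h .
\end{equation}
In the last inequality, the summand $\eta_2b\theta\|\Psi\|^2$ is absorbed by $-\vartheta|S|\,\|\Psi\|^2$ if $S\ne\varnothing$, and by $h=\|\Psi\|^2$ otherwise.

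Given a tiling of $V$ and a piece $K$, let $T_K=(1+1/k)(I-\varepsilon(I-\alpha_K))$ if $K$ is small, and $T_K=0$ if $K$ is large. Define
\[
R_S=2\bigotimes_{K\text{ a piece of }S}T_K+\frac{(1+1/k)^{|S|}}{\vartheta}\sum_{K\text{ a large piece of }S}\beta_K,\qquad
P(\calC)=\max_{\calT}\sum_{C\in\calC}w\Tr(XR_S).
\]
In particular, $R_\varnothing=2$. We will prove that $\Phi(\calC,\Psi)\le P(\calC)\|\Psi\|^2$.

\medskip\noindent\textbf{Creating a cell.} Fix $\calC$ and a unit vector $\Psi$. For a term $C=(w,S,X)$, we view $L=X^{1/2}$ as a map from $\calH_S$ to a new copy $E$ of $\calH_S$. Primes denote the same objects for a second term $C'$. We allow $C'=C$; even then, $E$ and $E'$ are different copies.

Let $S'\neq\varnothing$. To \emph{fire} $C'$ means to do the following. We make $S'$ a cell with the state $X'$ and the atoms given by Lemma~\ref{lem:atoms}. We replace $V$ by $V\setminus S'$, the space $Z$ by $Z'=E'\otimes Z$, and $\Psi$ by $\Psi'=L'\Psi$. Finally, we replace every term by its children, which we define below. We abbreviate $h=h(X,\Psi)$ and $h'=h(X',\Psi)=\|\Psi'\|^2$.

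Let $K=S\cap S'$, $F=S\setminus K$ and $F'=S'\setminus K$. Let $\bar K$ be a new copy of $\calH_K$, with standard basis $\{e_j\}$. Define $L_j:\calH_F\to E$ and $\hat L:\calH_F\to\bar K\otimes E$ by
\[
L_jx=L(e_j\otimes x),\qquad\hat Lx=\sum_je_j\otimes L_jx .
\]
Then $\Tr_{\bar K}\hat L\hat L^*=LL^*$. For a Hermitian operator $Q$ on $\bar K$, we have $\hat L^*Q\hat L=\Tr_K(\bar QX)$, where $\bar Q$ is the entrywise conjugate of $Q$. In particular, $\hat L^*\hat L=X_F$. Consider the vectors
\[
a=\hat LL'\Psi,\qquad a'=\hat L'L\Psi .
\]
Both lie in $\bar K\otimes E\otimes E'\otimes\calH_{V\setminus(S\cup S')}\otimes Z$, and exchanging $C$ with $C'$ exchanges them. We have $LX'\Psi=\sum_jL_j'^*L_jL'\Psi$. Hence, for every operator $O$ on $E\otimes Z$,
\begin{equation}\label{eq:swap}
\ip{L\Psi}{OLX'\Psi}=\sum_j\ip{L'_jL\Psi}{OL_jL'\Psi}=\ip{a'}{Oa}.
\end{equation}
(With $O=I$, this shows that the inequality in the Overview is just $\|a-a'\|^2\ge0$.)

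The children of $C$ and a reward $r(C,C')$ are defined in three cases.
\begin{itemize}
\item If $K=\varnothing$, the only child is $C$ itself, and $r=0$.
\item If $K$ is large, there are no children, and $r=\Tr(X_KX'_K)/\vartheta$.
\item If $K$ is small and nonempty, then $r=0$. Apply Lemma~\ref{lem:measure} to the marginal of $a/\|a\|$ on $\bar K$ and $E'$. We get a measurement $\{mm^*\}$ on $\bar K$. (If $a=0$, take any measurement of this form.) There is one child $(w_c,F,X_c)$, defined by $w_cX_c=(1+1/k)\,w\,\hat L^*Q\hat L$, for each of the operators
\[
Q=(1-\varepsilon-\varepsilon')I\quad\text{(plain)},\qquad Q=\varepsilon'mm^*\quad\text{(measured)},\qquad Q=\varepsilon\bar\alpha_K\quad\text{(tested)}.
\]
Here $\alpha_K$ refers to the new cell. Children of weight zero are dropped.
\end{itemize}
Let $\calC_{C'}$ be the family of all children, and let $r_{C'}=\sum_Cw\,r(C,C')$.

Extend any tiling of $V\setminus S'$ by the new cell. If $K$ is large, then $R_S\succeq X'_K/\vartheta$. If $K$ is small and nonempty, then $R_S\succeq T_K\otimes R_F$ and $\sum_cw_cX_c=w\Tr_K(T_KX)$. Consequently,
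\begin{equation}\label{eq:extend}
P(\calC_{C'})+r_{C'}\le P(\calC).
\end{equation}

Below, sums over $C'$ range over the terms with $S'\ne\varnothing$. Let $\tilde H=\sum_{C'}w'X'$. For small $\tau>0$, let $\Psi_0=(I-\tau\tilde H)^{1/2}\Psi$. We think of a weak measurement that fires $C'$ with probability $\tau w'h'$ and otherwise leaves the vector $\Psi_0$. The next lemma says that, to first order, this measurement does not decrease the potential.

\begin{lemma}\label{lem:step}
We have
\[
\Phi(\calC,\Psi)\le\Phi(\calC,\Psi_0)+\tau\sum_{C'}w'\bigl(\Phi(\calC_{C'},\Psi')+r_{C'}h'\bigr)+O(\tau^2).
\]
The constant in $O(\tau^2)$ may depend on $\calC$, $k$ and $d$, but not on $Z$ or $\Psi$.
\end{lemma}
\begin{proof}
\emph{Step 1: the loss when nothing fires.} Fix $C$. Define operators on $E$, on $Z$ and on $E\otimes Z$ by
\[
O_1=-\ln(LL^*+\theta I),\qquad O_2=\ln(\omega+\theta\Omega)-\ln\Omega+I,\qquad O_C=I+\eta_1O_1+\eta_2O_2 .
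\]
We may restrict $Z$ to the support of $\Omega$, since no step acts on $Z$. Then $\|O_1\|,\|O_2\|\le b$ and $\|O_C-I\|\le2b\eta_2$. Note that $\Theta_1(X,\Psi)=\ip{L\Psi}{O_1L\Psi}$. By (\ref{eq:swap}), for each $Y\in\{I,O_1,O_2\}$,
\begin{equation}\label{eq:nojump}
\ip{L\Psi_0}{YL\Psi_0}=\ip{L\Psi}{YL\Psi}-\tau\sum_{C'}w'\re\ip{a'}{Ya}+O(\tau^2).
\end{equation}
This gives the change in $h$ and in $\Theta_1$.

For $\Theta_2$, put $G=\Theta_2(X_F,\Psi')$. Let $\tilde\omega$ be the marginal of $L\Psi_0$ on $Z$ plus the marginals of $\sqrt{\tau w'}\,a$ on $Z$ for all $C'$ with small (possibly empty) $K$. The marginals on $Z$ of $\Psi_0$ and of all the vectors $\sqrt{\tau w'}\,\Psi'$ add up to $\Omega$. For each $C'$ with large $K$, we have $0\ge D(\theta\Omega'\|\Omega')$, where $\Omega'$ is the marginal of $\Psi'$ on $Z'$. Tracing out $E'$, and then using joint convexity and Klein's inequality, we get
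\[
\Theta_2(X,\Psi_0)+\tau\sum_{C':\,K\text{ small}}w'G\ \ge\ D(\tilde\omega+\theta\Omega\,\|\,\Omega)\ \ge\ \Theta_2(X,\Psi)+\Tr(\tilde\omega-\omega)O_2 .
\]
We evaluate the last trace with (\ref{eq:nojump}). Adding up the four parts of $U$ gives
\begin{gather*}
U(X,\Psi)-U(X,\Psi_0)\le\tau\sum_{C'}w'\ell(C,C')+O(\tau^2),\\
\text{where}\quad\ell(C,C')=\re\ip{a'}{O_Ca}-\vartheta|S|h'+\eta_2\bigl(G-\ip{a}{O_2a}\bigr)\mathbf 1_{K\text{ small}} .
\end{gather*}
Define
\[
J(C,C')=\sum_{c\text{ a child of }C}\frac{w_c}{w}\,U(X_c,\Psi')+r(C,C')h'-\ell(C,C').
\]
We need to prove that $\sum_{C,C'}ww'J(C,C')\ge0$. If $K=\varnothing$, then $a=a'$ and $J(C,C')=0$. So it suffices to show that
\begin{equation}\label{eq:pair}
J(C,C')+J(C',C)\ge0\qquad\text{whenever }K\ne\varnothing .
\end{equation}

\emph{Step 2: large intersections.} Let $t=\Tr(X_KX'_K)$. The map $LL'^*:E'\otimes\calH_F\to E\otimes\calH_{F'}$ has squared Hilbert--Schmidt norm $\Tr_{S\cup S'}(XX')=t$. Since $LX'\Psi=LL'^*\Psi'$, identity (\ref{eq:swap}) gives $|\ip{a'}{O_Ca}|\le2\sqrt{thh'}\le\sqrt t\,(h+h')$. Hence the left-hand side of (\ref{eq:pair}) is at least $(t/\vartheta+\vartheta-2\sqrt t)(h+h')\ge0$.

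\smallskip
\emph{Step 3: the potential of the children.} From now on, $K$ is small and nonempty. A subscript $a$ refers to the state $a/\|a\|$. In this state, let $f$ be the expectation of $I-\bar\alpha_K$, and let $\rho_{MZ'}$ be the joint state of $Z'$ and the outcome $M$ of the measurement $\{mm^*\}$. Define
\[
q_m=\Tr(\hat L^*mm^*\hat L)=\ip{\bar m}{X_K\bar m},\qquad\Delta=\|\rho_{MZ'}-q\otimes\rho_{Z'}\|_1 .
\]
Note that $q$ is a probability distribution. If $a=0$, we set $f$, $\Delta$ and the entropies of $a$ to zero. We write $\sum^*$ for the sum over the children of $C$ with weights $w_c/w$, and estimate the four parts of $U$.

(i) We have $\sum^*h(X_c,\Psi')=(1+1/k)(1-\varepsilon f)\|a\|^2\ge(1+1/k-2\varepsilon f)\|a\|^2$.

(ii) We have $\sum^*|F|\le(1+1/k)(|S|-1)\le|S|-1/k$.

(iii) Let $Y=\hat L\hat L^*+\theta d^{-|K|}I$. Then $\Tr_{\bar K}Y=LL^*+\theta I$. The relative entropy of the marginal of $a/\|a\|$ on $\bar K\otimes E$ with respect to $Y$ does not increase when we trace out $\bar K$. This means that
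\[
-\ip{a}{(\ln Y)a}\ge\ip{a}{O_1a}+\|a\|^2\Ent(\bar K|E)_a .
\]
The left-hand side equals $-\ip{\Psi'}{X_F\ln(X_F+\theta d^{-|K|}I)\Psi'}$. It exceeds $\Theta_1(X_F,\Psi')$ by at most $\theta h'$, because $x\ln(1+\theta/x)\le\theta$. The plain child has the state $X_F$ and relative weight $1+O(\varepsilon')$. The other children contribute $O(\varepsilon')\|a\|^2$ to the sum in (i). By (\ref{eq:bounds}),
\[
{\sum}^*\Theta_1(X_c,\Psi')\ge\ip{a}{O_1a}+\bigl(\Ent(\bar K|E)_a-O(b\varepsilon')\bigr)\|a\|^2-\theta h'.
\]

(iv) For the measured child $m$, write $\Theta_2(X_c,\Psi')=D(Y_m\|\Omega')$ as in the definition of $\Theta_2$. Thus $q_m(Y_m-\theta\Omega')$ is the marginal of $m^*a$ on $Z'$. Let $\bar Y=\sum_mq_mY_m$. Then $D(\bar Y\|\Omega')=G$ and $\Tr\bar Y=\|a\|^2+\theta h'$. Moreover, $\sum_mq_m\|Y_m-\bar Y\|_1=\Delta\|a\|^2$. Pinsker's inequality for the block-diagonal operators $\bigoplus_mq_mY_m$ and $\bigoplus_mq_m\bar Y$ gives
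\[
\sum_mq_mD(Y_m\|\Omega')-G=\sum_mq_mD(Y_m\|\bar Y)\ge\frac{\Delta^2\|a\|^4}{2(\|a\|^2+\theta h')}\ge\frac{\Delta^2\|a\|^2}{2}-2\theta h'.
\]
The plain and measured children have total relative weight $1+O(\varepsilon)$. Bounding $G$ and the tested child by (\ref{eq:bounds}), we get
\[
{\sum}^*\Theta_2(X_c,\Psi')\ge G+\bigl(\varepsilon'\Delta^2/2-O(b\varepsilon)\bigr)\|a\|^2-O(\theta)h'.
\]

We now add up these estimates. The gain $\vartheta h'/k$ from (ii) covers the errors $O(\theta)h'$. Both $\eta_1b\varepsilon'$ and $\eta_2b\varepsilon$ are $o(1/k)$. Therefore
\[
J(C,C')\ge\re\ip{a-a'}{O_Ca}+\Bigl(\Gamma+\frac1{2k}\Bigr)\|a\|^2,\quad\text{where}\quad
\Gamma=\frac1{3k}-2\varepsilon f+\eta_1\Ent(\bar K|E)_a+\frac{\eta_2\varepsilon'\Delta^2}{2}.
\]

\emph{Step 4: symmetrization.} Let $f'$, $\Delta'$ and $\Gamma'$ be the same quantities for the pair $(C',C)$. Thus $\Gamma'$ involves $\Ent(\bar K|E')_{a'}$. We have
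\begin{align*}
\re\ip{a-a'}{O_Ca}+\re\ip{a'-a}{O_{C'}a'}&\ge\|a-a'\|^2-2b\eta_2\|a-a'\|(\|a\|+\|a'\|)\\
&\ge\tfrac12\|a-a'\|^2-4b^2\eta_2^2(\|a\|^2+\|a'\|^2).
\end{align*}
Since $b^2\eta_2^2=o(1/k)$, inequality (\ref{eq:pair}) will follow from
\begin{equation}\label{eq:final}
\tfrac12\|a-a'\|^2+\Gamma\|a\|^2+\Gamma'\|a'\|^2\ge0 .
\end{equation}
By scaling, we may assume that $\max(\|a\|,\|a'\|)=1$. Since $\ln\dim\bar K\le b$, we always have $\Gamma,\Gamma'\ge-2b^{13}/k$. Put $\delta=k^{-0.1}$.

If $\|a-a'\|\ge\delta$, then (\ref{eq:final}) holds because $b^{13}/k=o(\delta^2)$. So assume that $\|a-a'\|<\delta$. Then both vectors have length at least $1-\delta$, and the two normalized states differ by $O(\delta)$ in trace norm. If $\max(\Delta,\Delta')\ge\delta$, then (\ref{eq:final}) holds because $b^{13}/k=o(\eta_2\varepsilon'\delta^2)$. So assume also that $\Delta,\Delta'<\delta$.

Let $\lambda$ and $\lambda'=\lambda+O(\delta)$ be the largest eigenvalues of the marginals on $\bar K$ of the two normalized states. The state $\rho_{ME'}$ is within $\delta$ of a product state, and $M$ takes at most $2e^{2b}$ values. Applying Theorem~\ref{thm:afw} to $\Ent(M)$ and $\Ent(M|E')$, we get $I(M:E')=O(b\delta)$. By Theorem~\ref{thm:afw} and the choice of the measurement,
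\[
\Ent(\bar K|E')_{a'}\ge\Ent(\bar K|E')_a-O(b\delta)\ge(1-\lambda)/64-O(b\delta).
\]
Exchanging $C$ and $C'$ gives the same lower bound for $\Ent(\bar K|E)_a$. Since $\eta_1b\delta=o(1/k)$, we obtain
\[
\min(\Gamma,\Gamma')\ge\frac1{4k}-2\varepsilon\max(f,f')+\frac{\eta_1(1-\lambda)}{64}.
\]
If $1-\lambda\ge b^{-8}$, the last summand is at least $b^4/(64k)\ge2\varepsilon$, and we are done.

It remains to consider the case $1-\lambda<b^{-8}$. The measurement chosen for the pair $(C',C)$ contains an operator $t\,\bar u\bar u^*$, where $t\ge1/2$ and $\bar u$ is a unit eigenvector for $\lambda'$. This outcome has probability $t\lambda'$ in the state $a'/\|a'\|$, and probability $t\ip{u}{X'_Ku}$ under the distribution $q$ of that pair. Hence
\[
\ip{u}{X'_Ku}\ge\lambda'-2\Delta'\ge1-2b^{-8}.
\]
By Lemma~\ref{lem:atoms}, $\ip{u}{\alpha_Ku}\ge1-O(b^{-4})$. The marginal of $a/\|a\|$ on $\bar K$ is within $O(b^{-8})$ of $\bar u\bar u^*$ in trace norm. Thus $f=O(b^{-4})$, and by symmetry $f'=O(b^{-4})$. Then $\varepsilon\max(f,f')=o(1/k)$, so $\Gamma,\Gamma'\ge0$. This proves (\ref{eq:final}).
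\qed
\end{proof}

\begin{lemma}\label{lem:induction}
For all $V$, $\calC$, $Z$ and $\Psi$, we have $\Phi(\calC,\Psi)\le P(\calC)\|\Psi\|^2$.
\end{lemma}
\begin{proof}
We use induction on $|V|$. Fix $\calC$, and let $\Phi^*$ be the supremum of $\Phi(\calC,\Psi)$ over all $Z$ and all unit vectors $\Psi$. It is finite by (\ref{eq:bounds}). Suppose that $\gamma=\Phi^*-P(\calC)>0$. For small $\tau$, choose a unit vector $\Psi$ with $\Phi(\calC,\Psi)\ge\Phi^*-\tau^2$, and let $\mu=\ip{\Psi}{\tilde H\Psi}=\sum_{C'}w'h'$.

A term with empty support contributes at most $2w$ to $\Phi$ and exactly $2w$ to $P$. So (\ref{eq:bounds}) gives $\Phi(\calC,\Psi)\le2\mu+P(\calC)$, and hence $\mu\ge\gamma/4$. If $V=\varnothing$, this is already a contradiction. Otherwise, we apply the induction hypothesis to the families $\calC_{C'}$. Since $\|\Psi_0\|^2=1-\tau\mu$, Lemma~\ref{lem:step} and (\ref{eq:extend}) yield
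\[
\Phi^*-\tau^2\le(1-\tau\mu)\Phi^*+\tau\mu P(\calC)+O(\tau^2).
\]
Thus $\gamma^2/4\le\gamma\mu=O(\tau)$, which is false for small $\tau$.
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:tiling}]
Apply Lemma~\ref{lem:induction} to the terms $(\Tr H_C,\,S_C,\,H_C/\Tr H_C)$, a top unit eigenvector $\Psi$ of $\sum_CH_C$, and $Z=\mathbb C$. By (\ref{eq:bounds}), there is a tiling $\calT$ such that
\[
OPT/2-2k\vartheta W\le2\sum_C\Tr\Bigl(H_C\bigotimes_{K\text{ a piece of }S_C}T_K\Bigr)+\frac e\vartheta\val_2(\calT).
\]
We claim that $\bigotimes_KT_K\preceq e(\Pi_C+\theta I)$. We may assume that all pieces of $S_C$ are small. Both sides are functions of the commuting projectors $\alpha_A$ with $A\subseteq S_C$, and the left-hand side has norm at most $e$. Consider a common eigenvector of these projectors in the kernel of $\Pi_C$. The pieces $K$ for which $\alpha_K$ annihilates it contain at least $0.01k$ qudits in total. So there are at least $k/(200b)$ such pieces. The eigenvalue of the left-hand side is then at most $e\cdot\exp(-b^2/200)\le e\theta$, as claimed.

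We conclude that $OPT/2\le2e\val_1(\calT)+e(kd)^5\val_2(\calT)+(2k\vartheta+2e\theta)W$.
\qed
\end{proof}

\section{Approximation Algorithm for \kLH}\label{sec:main}
We now combine the results of the previous two sections.

\begin{theorem}\label{thm:main}
There are an absolute constant $c>0$ and a classical randomized polynomial-time algorithm with the following guarantee. Given an instance of \kLH\ with $k\ge\min(d,(\ln d)^{250})$, the algorithm finds, with probability at least $2/3$, a state of value at least
\[
c\,\frac{kd}{d^k}\,OPT .
\]
The state is a tensor product of explicitly given states on at most $k$ qudits each.
\end{theorem}
\begin{proof}
Only finitely many pairs $(k,d)$ allowed by the theorem violate the assumptions of Section~\ref{sec:prelim}. For these pairs $kd$ is bounded, so we return the maximally mixed state.

Otherwise, we choose one of three options uniformly at random: the algorithm from Lemma~\ref{lem:gauss}, the algorithm from Lemma~\ref{lem:blocks}, or the maximally mixed state. Let $\calT$ be the tiling from Lemma~\ref{lem:tiling}. The expected value of the output is at least
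\[
\frac1{3d^k}\Bigl(\frac{kd}{50e}\val_1(\calT)+\frac{(kd)^{10}}{ek^2}\val_2(\calT)+W\Bigr)\ge\pi_0\cdot OPT,\qquad\text{where }\pi_0=\Omega(kd/d^k).
\]
The value always lies between $0$ and $OPT$. So it is at least $\pi_0\,OPT/2$ with probability at least $\pi_0/2$. We repeat the procedure $O(1/\pi_0)$ times, compute the value of each output, and return the best one. The running time is polynomial, since the input contains matrices of size $d^k\times d^k$.
\qed
\end{proof}

\begin{remark}
For a diagonal instance, $OPT$ is the optimum of the corresponding instance of MAX $k$-CSP${}_d$. By Chan's theorem~\cite{Chan}, when $k>d$ the factor in Theorem~\ref{thm:main} is optimal up to the constant $c$, unless $\mathrm{NP}\subseteq\mathrm{BPP}$. This holds even for algorithms that only estimate $OPT$.
\end{remark}

\appendix
\section{Proof of Lemma~\ref{lem:atoms}}
We use a principal partition~\cite{Nar} of the entropy function of $\beta$.
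\begin{proof}
Let $\mu=b^{-6}$. Choose a partition of $B$ into nonempty atoms that minimizes $\sum_A(\Ent(A)-\mu)$. Let $\alpha_A$ project onto a top eigenvector of $\beta_A$. Then
\[
1-\Tr(\alpha_A\beta_A)\le-\ln\|\beta_A\|\le\Ent(A).
\]

Let $K$ and $u$ be as in the lemma. The state $\beta_K$ has dimension at most $e^b$ and an eigenvalue that is at least $1-2b^{-8}$. So $\Ent(K)=O(b^{-7})<\mu/2$. Suppose that an atom $A$ meets both $K$ and $B\setminus K$. Splitting it along $K$ changes the objective by
\[
I(A\cap K:A\setminus K)-\mu\le I(K:B\setminus K)-\mu\le2\Ent(K)-\mu<0,
\]
which is impossible. Thus $K$ is a union of $s\le2b$ atoms. Merging them does not decrease the objective, so
\[
\sum_{A\subseteq K}\Ent(A)\le\Ent(K)+(s-1)\mu\le2b^{-5}.
\]
By the union bound, $\Tr(\alpha_K\beta_K)\ge1-2b^{-5}$. Finally, $\|\beta_K-uu^*\|_1\le2\sqrt{1-\ip{u}{\beta_Ku}}=O(b^{-4})$.
\qed
\end{proof}

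\section{Proof of Lemma~\ref{lem:measure}}
The proof combines an identity of Schumacher and Westmoreland~\cite{SW} with a quantitative form of the no-hiding principle~\cite{BP,HW}.
\begin{proof}
Purify the state by a system $R$, and write the purification in Schmidt form as $\sum_j\sqrt{\lambda_j}\,u_j\otimes y_j$. Here $\{u_j\}$ is an orthonormal basis of $K$ with $u_1=u$ and $\lambda_1=\lambda$, and the vectors $y_j\in E\otimes R$ are orthonormal. The measurement is given by the vectors
\[
m_j=\sqrt{\frac{1+\lambda_j}2}\,u_j,\qquad
m_{jl\zeta}=\frac{\sqrt{\lambda_l}\,u_j+\zeta\sqrt{\lambda_j}\,u_l}{\sqrt8}\quad(j<l,\ \zeta\in\{\pm1,\pm\mathrm i\}).
\]
The operators $mm^*$ of the second kind add up to $\sum_j\frac{1-\lambda_j}2u_ju_j^*$, so this is a measurement. Outcome $j$ has probability at least $\lambda_j/2$ and leaves the state $y_j$. Outcome $jl\zeta$ has probability $\lambda_j\lambda_l/4$ and leaves the state $(y_j+\bar\zeta y_l)/\sqrt2$. Denote these states by $\rho^j$ and $\rho^{jl\zeta}$. They are pure, so their marginals on $E$ and on $R$ have equal entropies. Therefore
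\[
\Ent(K|E)=\Ent(R)-\Ent(E)=I(M:R)-I(M:E).
\]
It suffices to show that $I(M:R)+I(M:E)\ge(1-\lambda)/64$.

Let $G_{jl}=\Tr_E(y_jy_l^*)$ and $F_{jl}=\|G_{jl}\|_1$. By Uhlmann's theorem, $F_{jl}$ is the fidelity of $\rho^j_E$ and $\rho^l_E$. The Fuchs--van de Graaf inequality then gives $\|\rho^j_E-\rho^l_E\|_1\ge2(1-F_{jl})$; see~\cite{Watrous} for both facts. Let $\rho$ be the average state of $E\otimes R$. By Pinsker's inequality and the triangle inequality,
\[
I(M:E)\ge\frac14\sum_j\lambda_j\|\rho^j_E-\rho_E\|_1^2\ge\frac18\sum_{j<l}\lambda_j\lambda_l\|\rho^j_E-\rho^l_E\|_1^2\ge\frac12\sum_{j<l}\lambda_j\lambda_l(1-F_{jl})^2 .
\]
Next, $\rho_R^{jl\zeta}-\rho_R^{jl(-\zeta)}=\zeta G_{jl}+\bar\zeta G_{jl}^*$. For $\zeta=1$ or for $\zeta=\mathrm i$, this operator has trace norm at least $F_{jl}$. So $\sum_\zeta\|\rho_R^{jl\zeta}-\rho_R\|_1^2\ge F_{jl}^2/2$, and Pinsker's inequality gives
\[
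I(M:R)\ge\frac1{16}\sum_{j<l}\lambda_j\lambda_lF_{jl}^2 .
\]
Since $F^2+(1-F)^2\ge1/2$, we obtain
\[
I(M:R)+I(M:E)\ge\frac1{32}\sum_{j<l}\lambda_j\lambda_l=\frac{1-\sum_j\lambda_j^2}{64}\ge\frac{1-\lambda}{64}.
\]
\qed
\end{proof}
\end{document}
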